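\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{The Kupka--Smale theorem for H\'enon-like maps of $\mathbb{C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
  We prove that a generic strongly dissipative polynomial automorphism
  of $\C^n$ of H\'enon type, of any fixed degree, is Kupka--Smale, and
  that its heteroclinic orbits persist under analytic continuation.
  This extends theorems of Buzzard, Hruska and Ilyashenko from the
  plane to the H\'enon-like maps of every dimension. The results also
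  apply to real maps and to non-invertible maps. An example shows that
  persistence fails for general families of polynomial automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the transversality of stable and
unstable manifolds for generic\footnote{A property is \emph{generic} if
  it holds outside a countable union of compact sets of Lebesgue
  measure zero. It then holds on a residual set of full measure.}
polynomial maps of fixed degree. A diffeomorphism is
\emph{Kupka--Smale} if its periodic orbits are hyperbolic and their
stable and unstable manifolds meet transversely. Such maps are residual
among smooth diffeomorphisms \cite{kupka,smale}, and also among
holomorphic automorphisms of $\C^n$ \cite{buzzard}. The proofs perturb
one orbit at a time. Once the degree is fixed there are too few
parameters to do this, and one has to rule out, by some global argument,
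a tangency which is present on an open set of parameters.

For polynomial automorphisms of $\C^2$ this was achieved by Buzzard,
Hruska and Ilyashenko \cite{bhi}. We treat the maps
\[
F_{Q,b}(x_1,\dots,x_n) =
\bigl(Q(x_1) + b_2x_2 + \dots + b_nx_n,\ x_1,\ \dots,\ x_{n-1}\bigr),
\]
where $Q$ is a polynomial of degree $d$ and $b = (b_2,\dots,b_n)$. They
are automorphisms when $b_n \neq 0$; for $n=2$ they are the H\'enon
maps, and for $n>2$ they are close relatives of the shift-like maps of
\cite{bedford-pambuccian}. We prove

\begin{thm} \label{thm:iaut}
  Let $n, d \geq 2$. The locus $\{b=0\}$ has an open neighbourhood
  $\mathcal{U}$ in the space of pairs $(Q,b)$ such that $F_{Q,b}$ is a
  Kupka--Smale automorphism of $\C^n$ for generic $(Q,b) \in
  \mathcal{U}$, and a Kupka--Smale diffeomorphism of $\R^n$ for generic
  real $(Q,b) \in \mathcal{U}$.
\end{thm}

For $n=2$ the complex statement is contained in \cite{bhi}. For $n>2$ we
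know of no earlier result of this kind beyond the uniformly hyperbolic
maps. Small perturbations of one-dimensional maps are the usual setting
for strange attractors and for the Newhouse phenomenon in higher
dimension \cite{viana,palis-viana,wang-young}, so one cannot hope to
argue by density of hyperbolicity; see also \cite{biebler} for robust
tangencies of hyperbolic sets in $\C^3$.

Neither invertibility nor the precise form of $F_{Q,b}$ matters. Write
points of $\C^n$ as $z = (x,y) \in \C \times \C^{n-1}$. By a
\emph{H\'enon-like family} we mean a family
\begin{equation} \label{eq:family}
  f_{c,s}(x,y) = (P(x) + c,\,0) + e(c,s,x,y), \qquad c \in \C,\ s \in \C^r,
\end{equation}
where $P$ is a polynomial of degree at least $2$, and $e$ is holomorphic
near $\{s=0\}$ in $\C \times \C^r \times \C^n$ and vanishes on
$\{s=0\}$. For instance, $e$ may be the general polynomial map of a
given degree, $s$ being its vector of coefficients.

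\begin{thm} \label{thm:iks}
  Given a H\'enon-like family and a large enough $R$, there is $\ve>0$
  such that $f_{c,s}$ is Kupka--Smale on $\{|x| \leq R,\ |y| \leq 1\}$
  for generic $(c,s)$ with $|c|<8R$ and $|s|<\ve$.
\end{thm}

The overall plan is that of \cite{bhi}, which goes back to Petrovskii
and Landis: a persistent tangency is continued analytically until the
map becomes a horseshoe, which has no tangencies. The first thing to
show is that heteroclinic orbits are not lost on the way.

\begin{thm} \label{thm:ipers}
  Consider a holomorphic family of maps as in Theorem \ref{thm:iks},
  with two holomorphically varying saddle cycles. Every parameter has a
  neighbourhood $U$ such that each orbit joining the two cycles at a
  parameter in $U$ continues analytically, possibly with branching,
  over the complement of a pluripolar subset of $U$.
\end{thm}

In the plane both invariant manifolds of a saddle are curves. Here the
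stable manifold has dimension $n-1$, and this makes a real difference:
Proposition \ref{prop:example} gives a family of quadratic automorphisms
of $\C^4$ in which a saddle has constant multipliers while one of its
homoclinic orbits cannot be continued to an open set of parameters. We
exclude this behaviour for H\'enon-like maps by Lemma \ref{lem:gap},
which shows that, locally in the parameter, the time at which an orbit
enters the local stable manifold cannot change under continuation. The
lemma is akin to the construction of long stable manifolds in
\cite{benedicks-carleson,crovisier-pujals}, and to the disconnectedness
of stable slices of Julia sets in the plane
\cite{bedford-smillie,dujardin-lyubich}.

One must then find a path to the horseshoes along which both invariant
manifolds survive. This imposes two inequalities on the multipliers,
while the maximum principle deals with only one at a time. We freeze one
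multiplier and specialise to the one-dimensional maps $s=0$, where the
second inequality excludes only a discrete set (Proposition
\ref{prop:path}). Together with a slightly stronger form of Theorem
\ref{thm:ipers}, this gives Theorem \ref{thm:iks}.

We stress that we do not prove the Kupka--Smale theorem for all
polynomial automorphisms of $\C^n$, nor for $F_{Q,b}$ with $b$ large.
The example just mentioned shows that persistence cannot be taken for
granted in that generality.

\section{Preliminaries}

\subsection{}

A subset of a complex manifold is \emph{thin} if it lies in a countable
union of locally closed complex submanifolds of positive codimension. By
stratification and the constant rank theorem, the holomorphic image of
an analytic space of smaller dimension is thin. A set is
\emph{negligible} if it lies in a countable union of compact null sets.
A thin subset of $\C^k$ is negligible, and it meets $\R^k$ in a
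negligible subset of $\R^k$. Vectors, linear forms and bivectors are
given their Euclidean norms, and $D$ denotes the derivative in $z$.

\subsection{} \label{subsec:const}

We fix a family \eqref{eq:family}, and $R \geq 2$ so large that
\begin{equation} \label{eq:R}
  |x| \geq R/2 \ \Rightarrow\ |P(x)| \geq 20|x|, \qquad
  |P(x)| \geq R \ \Rightarrow\ |P'(x)| \geq 4 .
\end{equation}
Put $B = \{|x| \leq R,\ |y| \leq 1\}$, $S = \{|c|<8R,\ |s|<1\}$ and
\[
M = 2 + \max_{|x| \leq R}\,(|P'(x)| + |P''(x)|), \qquad
\ka_0 = \frac{1}{16M^2}, \qquad \ka(s) = \ka_0|s|^{1/5}.
\]
As $e$ vanishes at $s=0$, we may rescale $s$ so that $e$ is holomorphic
near $\overline{S} \times B$ and $|e|$, $\|De\|$, $\|D^2e\|$ are at most
$\ka(s)^5$ on $S \times B$. For $f = f_{c,s}$ and $z, z+w \in B$ we then
have
\begin{equation} \label{eq:bounds}
\begin{gathered}
  \|Df(z)\| \leq M, \qquad \|\Lambda^2 Df(z)\| \leq M\ka(s)^5, \\
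  |f(z+w) - f(z) - Df(z)w| \leq M|w|^2 .
\end{gathered}
\end{equation}
The second bound holds because $Df(z)$ is within $\ka(s)^5$ of a matrix
of rank at most one.

An \emph{orbit} will mean a sequence $(z_k)_{k \in \Z}$ in $B$ with
$f(z_k) = z_{k+1}$. By \eqref{eq:R}, all points of an orbit satisfy
\begin{equation} \label{eq:inside}
  |x| \leq R/2, \qquad |y| \leq \ka(s)^5 ,
\end{equation}
so they lie in a fixed compact subset of the interior of $B$.

An \emph{$N$-cycle} is an orbit $p$ with $p_{k+N} = p_k$ for all $k$.
Its \emph{multipliers} are the eigenvalues of $Df^N(p_0)$. We write
$\rho(p)^N$ for their largest modulus, so $0 \leq \rho(p) \leq M$, and
call $p$ \emph{dominated} if $\rho(p) > \ka(s)$. In that case, take any
$\ka$ with
\begin{equation} \label{eq:kappa}
  \ka(s) < \ka < \min(\ka_0, \rho(p)).
\end{equation}
By \eqref{eq:bounds}, all multipliers but one have modulus at most
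$(M\ka^4)^N \leq \ka^{3N}$. The remaining one, denoted by $\la(p)$, is
therefore simple, and it varies holomorphically with $(c,s,p)$. In
particular, a cycle is a sink if $\rho<1$, is non-hyperbolic if
$\rho=1$, and is a saddle with one unstable direction if $\rho>1$.

\subsection{} \label{subsec:manifolds}

Let $T$ be a complex manifold mapping holomorphically to $S$, and let
$f_t$ be the corresponding maps. Let $p(t)$, $q(t)$ be holomorphically
varying $N$-cycles, with $p(t)$ a saddle and $q(t)$ dominated. We recall
the invariant manifolds over a small ball $U$ around a point $t_0 \in
T$; invertibility of $f_t$ is not needed for this.

The local unstable manifold of $p_0(t)$ has a holomorphic
parametrisation $\psi(t,\xi)$, for $\xi$ near $0 \in \C$, which
conjugates $f_t^N$ to multiplication by $\la = \la(p(t))$. If $z$ is an
orbit with $z_k - p_k \to 0$ as $k \to -\infty$, there is a unique $\xi
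\in \C$ with $z_{-jN} = \psi(t,\la^{-j}\xi)$ for all large $j$.
Conversely, this formula and iteration define points $z_k(t,\xi)$,
holomorphic in $(t,\xi)$, for as long as the preceding ones stay in the
interior of $B$. By \eqref{eq:inside}, the set of $(t,\xi)$ which define
an orbit is closed in $U \times \C$.

Next choose $\ka$ satisfying \eqref{eq:kappa} for $q(t)$, $t \in U$, and
put $\theta = \ka^2$. Let $\mathcal{E}$ be the Banach space of sequences
$w = (w_k)_{k \geq 0}$ in $\C^n$ with norm $\|w\| = \sup
\theta^{-k}|w_k|$. For $m \in \Z$ consider the equations
\begin{equation} \label{eq:stable}
  f_t(q_{m+k}(t) + w_k) = q_{m+k+1}(t) + w_{k+1}, \qquad k \geq 0 .
\end{equation}
One multiplier of $q$ is larger than $\theta^N$ in modulus and the
others are smaller. Hence the linearisation in $w$ at $w=0$ is a
surjection $\mathcal{E} \to \mathcal{E}$ whose kernel has dimension
$n-1$, and $w \mapsto w_0$ is injective on this kernel. As in
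\cite{irwin}, the implicit function theorem gives, after shrinking $U$,
a number $a>0$ with the following property:
\begin{quote}
  the solutions $(t,w)$ of \eqref{eq:stable} with $t \in U$ and
  $\|w\|<a$ form a manifold, which $(t,w) \mapsto (t,q_m(t)+w_0)$ embeds
  as a locally closed smooth hypersurface $W_m \subset U \times \C^n$,
  submersive over $U$.
\end{quote}
This depends only on $m$ modulo $N$. The fibre $W_{m,t}$ is the local
\emph{strong stable manifold} of $q_m(t)$, and a vector at one of its
points is tangent to it exactly when its $k$-th iterate is
$O(\theta^k)$. The construction also works with any $\theta' \in
[\theta, \min(1,\rho(q)))$ in place of $\theta$. It gives the same
germs, since the two manifolds are nested and have equal dimension. When
$q$ is a saddle we recover the usual stable manifold.

\begin{defn}
  A \emph{connection} from $p$ to $q$ is an orbit $z = z(t,\xi)$ such
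  that $z_k - q_k = O(\theta'^k)$ as $k \to +\infty$, for some $\theta'
  < \min(1,\rho(q))$. It is \emph{tangent} if $\partial z_m/\partial\xi$
  is tangent to $W_{m,t}$ (possibly zero) for large $m$. We say that $f$
  is \emph{Kupka--Smale on $B$} if all its cycles are hyperbolic and no
  connection between two saddles is tangent.
\end{defn}

For a diffeomorphism whose bounded orbits all lie in $B$ this is the
usual notion: the cycles at the two ends of a heteroclinic orbit can be
given a common period and indexed in phase with it, and transversality
to the basin of a sink is automatic. Note that $\xi=0$ gives a
connection only if $p=q$, and that this trivial connection is not
tangent.

\section{Continuation of periodic orbits}

\subsection{}

For $N \geq 1$ let $Z_N$ be the analytic space of quadruples $(c,s,p,q)$
with $(c,s) \in S$ and $p$, $q$ two $N$-cycles of $f_{c,s}$. Let $X$ be
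the normalisation of one of its irreducible components, and consider the
open subset
\[
\Omega = \{\rho(p) > 1,\ \rho(q) > \ka(s)\} \subset X .
\]
From now on $\ve = (2M)^{-5}$; it does not depend on $N$. The purpose of
this section is to prove

\begin{prop} \label{prop:path}
  If a connected component of $\Omega$ contains a point with $\rho(q) >
  1$ and $|s|<\ve$, then it contains a point with $|c| > 4R$.
\end{prop}

\subsection{}

The first lemma is proved by the same dimension count as its algebraic
counterpart \cite[Lemma 2.2]{fakhruddin}.

\begin{lem} \label{lem:finite}
  The map $X \to S$ is finite and surjective. For each $s_1$ with
  $|s_1|<1$, the set $X \cap \{s=s_1\}$ has pure dimension one.
\end{lem}

\begin{proof}
  By \eqref{eq:inside}, $Z_N$ is proper over $S$. Its fibres are compact
  analytic subsets of $\C^{2Nn}$, hence finite. As $Z_N$ is cut out by
  $2Nn$ equations, each component has dimension at least $\dim S = r+1$,
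  and so maps onto $S$. The slice is given by $r$ further equations and
  is finite over a disc.
\end{proof}

On $X_0 = X \cap \{s=0\}$ the cycles $p$, $q$ are cycles of the
polynomial $P+c$. Their multipliers for this polynomial are holomorphic
functions $\mu_p$, $\mu_q$ on $X_0$, and their other multipliers for
$f_{c,0}$ are zero.

\begin{lem} \label{lem:nonconst}
  Neither $\mu_p$ nor $\mu_q$ is constant on an irreducible component of
  $X_0$. On the open subset of $X$ where $p$ is dominated, $\la(p)$ is
  nowhere locally constant.
\end{lem}

\begin{proof}
  If the first assertion failed, the multiplier would be constant on an
  irreducible component of the algebraic curve $\{(c,x) : (P+c)^{\circ
    N}(x) = x\}$. Such a component maps onto the $c$-line. But as $c \to
  \infty$ all periodic points of $P+c$ tend to infinity, and so do their
  multipliers.

  Suppose that $\la(p)$ equals a constant $\mu \neq 0$ on an open set.
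  Then $\det(\mu - Df^N(p_0))$ vanishes on all of $X$, which is
  irreducible. This gives $\mu_p = \mu$ on $X_0$, a contradiction.
\end{proof}

\begin{lem} \label{lem:horseshoe}
  If $(c,s) \in S$ and $|c|>4R$, then every cycle is a saddle and no
  connection is tangent.
\end{lem}

\begin{proof}
  At a point of an orbit we have $|P(x)+c| \leq R+1$, so $|P'(x)| \geq
  4$ by \eqref{eq:R}. Hence if $v = (v_x,v_y)$ lies in the cone $|v_y|
  \leq |v_x|$, its image $v'$ under $Df$ satisfies $|v'_x| \geq 3|v_x|$
  and $|v'_y| \leq |v'_x|/2$. It follows that every cycle has $\rho \geq
  3$. Its unstable eigenline, being the limit of the images of the
  horizontal line, lies in the interior of the cone. For a connection,
  $\partial z_{-jN}/\partial\xi$ is thus a non-zero vector of the cone
  when $j$ is large. Its iterates tend to infinity, so none of them is
  tangent to a stable manifold.
\end{proof}

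\subsection{}

\begin{proof}[Proof of Proposition \ref{prop:path}]
  Let $\Omega'$ be the component and $t_0$ the given point, and suppose
  that $|c| \leq 4R$ on $\Omega'$. By Lemma \ref{lem:nonconst}, the
  zeros of $\mu_q$ on $X_0$ form a countable set, and $\la(p)$ takes
  uncountably many values in each neighbourhood of $t_0$. After moving
  $t_0$ slightly, we may therefore assume that $s(t_0) \neq 0$ and that
  $\mu = \la(p(t_0))$ is not the value of $\mu_p$ at any zero of
  $\mu_q$.

  We first show that $\Omega'$ meets $X_0$. Let
  \[
  \Gamma = \{t \in X : s(t) \in \C\,s(t_0),\ \rho(p(t))>1,\ \la(p(t)) = \mu\}.
  \]
  Since $\rho(p)$ is continuous and $|\mu|>1$, this is a closed analytic
  subset of $X$. It is locally defined by $r$ equations, so it has
  positive dimension at each of its points. Let $\Gamma'$ be the
  connected component containing $t_0$ of
  \[
  \{t \in \Gamma : \rho(q) > 2M|s|^{1/5}\} ;
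  \]
  the point $t_0$ belongs to this set by the choice of $\ve$. We have
  $\Gamma' \subset \Omega'$, and $|s| < 2^{-5}$ on $\Gamma'$ because
  $\rho(q) \leq M$. By Lemma \ref{lem:finite}, $\Gamma'$ is relatively
  compact in $X$.

  Assume that $s$ does not vanish on the closure of $\Gamma'$. Then
  $\rho(q)|s|^{-1/5}$ is continuous on this closure, equals $2M$ on the
  boundary of $\Gamma'$ in $\Gamma$, and is larger on $\Gamma'$. On
  $\Gamma'$ its $5N$-th power is the modulus of the holomorphic function
  $\la(q)^5/\sigma^N$, where $\sigma$ is a unitary coordinate on the
  line $\C\,s(t_0)$. By the maximum principle, the set where it attains
  its maximum contains a compact analytic set of positive dimension.
  This is impossible, since $X$ is finite over $S$.

  So the closure of $\Gamma'$ contains a point $t_1 \in X_0$. There
  $\mu_p = \mu$, hence $\mu_q \neq 0$. As $\ka(0)=0$, this means that
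  $t_1 \in \Omega$, and therefore $t_1 \in \Omega'$.

  Let $Y$ be the normalisation of an irreducible component of $X_0$
  through $t_1$, and let $Y'$ be a connected component of $\{|\mu_p| >
  1\} \subset Y$ containing a point above $t_1$. By the maximum
  principle $Y'$ is not relatively compact, so $|c|>4R$ on a non-empty
  open subset of $Y'$. If we remove the discrete set of zeros of
  $\mu_q$ from $Y'$, what remains is connected and maps into $\Omega$,
  hence into $\Omega'$. This contradicts our assumption.
\end{proof}

\section{Persistence of heteroclinic orbits}

\subsection{}

Along the path just constructed $q$ may become a sink. We therefore
prove Theorem \ref{thm:ipers} in a form which only requires $q$ to be
dominated.

\begin{thm} \label{thm:pers}
  Let $T$, $p(t)$ and $q(t)$ be as in \S\ref{subsec:manifolds}, with $T$
  connected.
  \begin{enumerate}
  \item Each point of $T$ lies in a ball $U$ such that the connections
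    over $U$ form a countable union of closed analytic hypersurfaces of
    $U \times \C$. Every irreducible component of one of these projects
    onto the complement of a pluripolar subset of $U$.
  \item The set of $t \in T$ for which some connection from $p(t)$ to
    $q(t)$ is tangent is either thin or of full measure.
  \end{enumerate}
\end{thm}

An orbit could be lost in two ways during continuation: $\xi$ may tend
to infinity, or the orbit may take longer and longer to approach $q$.
The first possibility concerns a single complex variable and is
controlled by a classical theorem of Hartogs. To rule out the second we
show that being close to $q$ from time $m$ onwards, which is a closed
condition, is also open among connections, provided that $m$ is well
chosen.

\subsection{}

\begin{lem} \label{lem:gap}
  Let $\ka(s) < \ka \leq \ka_0$ and $\theta = \ka^2$. Let $q$ and $z$ be
  orbits of $f = f_{c,s}$. Suppose there are linear forms $\ell_k$, $k
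  \geq 0$, with
  \[
  \ell_{k+1} \circ Df(q_k) = \ell_k, \qquad |\ell_0| = 1, \qquad
  |\ell_k| \leq \ka^{-k} .
  \]
  If $|z_k - q_k| \leq \theta^{k+2}$ for all $k \geq 0$, then $|z_k -
  q_k| \leq \frac12\theta^{k+2}$ for all $k \geq 0$.
\end{lem}

\begin{proof}
  Put $w_k = z_k - q_k$ and $A_k = Df(q_k)$. By \eqref{eq:bounds},
  $w_{k+1} = A_kw_k + r_k$ with $|r_k| \leq M\theta^{2k+4}$. We have
  $\ell_{k+1}(w_{k+1}) = \ell_k(w_k) + \ell_{k+1}(r_k)$, and
  $\ell_k(w_k) \to 0$ since $\theta<\ka$. Consequently
  \begin{equation} \label{eq:ell}
    |\ell_k(w_k)| \leq \sum_{j \geq k} M\ka^{-j-1}\theta^{2j+4}
    \leq 2M\ka^{-k-1}\theta^{2k+4} .
  \end{equation}

  On the subspace $\{x=0\}$ the form $\ell_0 = \ell_1 \circ A_0$ has
  norm at most $\ka^4$. There is thus a horizontal vector $v_0$ with
  $\ell_0(v_0) = 1$ and $|v_0| \leq 2$. Let $v_{k+1} = A_kv_k$, so that
  $\ell_k(v_k) = 1$ and $|v_k| \leq 2M^k$, and let $\omega_k = v_k
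  \wedge w_k$. We claim that
  \begin{equation} \label{eq:omega}
    |\omega_k| \leq \tfrac14 \ka^k\theta^{k+2} .
  \end{equation}
  By \eqref{eq:inside}, the $y$-component of $w_0$ has norm at most
  $2\ka^5$; this is where we use that $z$ has a past in $B$. Hence
  $|\omega_0| \leq 4\ka^5 \leq \theta^2/4$. If \eqref{eq:omega} holds
  for $k$, then the identity $\omega_{k+1} = (\Lambda^2A_k)\omega_k +
  v_{k+1} \wedge r_k$ gives
  \begin{align*}
    |\omega_{k+1}|
    &\leq \tfrac14 M\ka^{k+5}\theta^{k+2} + 2M^{k+2}\theta^{2k+4} \\
    &= \tfrac14\ka^{k+1}\theta^{k+3}\bigl(M\ka^2 + 8M(M\ka)^{k+1}\bigr).
  \end{align*}
  Both terms in the last bracket are at most $1/2$ because $16M^2\ka
  \leq 1$. This proves the claim.

  The contraction of $\omega_k$ with $\ell_k$ is $w_k -
  \ell_k(w_k)v_k$. So \eqref{eq:ell} and \eqref{eq:omega} yield
  \[
  |w_k| \leq |\ell_k(w_k)|\,|v_k| + |\ell_k|\,|\omega_k|
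  \leq \theta^{k+2}\bigl(4\theta(M\ka)^{k+1} + \tfrac14\bigr)
  \leq \tfrac12\theta^{k+2} . \qedhere
  \]
\end{proof}

The next lemma is the periodic case of a familiar argument of Pliss.

\begin{lem} \label{lem:time}
  Let $U$, $\ka$ and $q(t)$ be as in \S\ref{subsec:manifolds}. After
  shrinking $U$, there is an integer $j$ such that, for all $t \in U$
  and all $m \equiv j \pmod N$, the orbit $(q_{m+k}(t))_k$ carries forms
  $\ell_k$ as in Lemma \ref{lem:gap}.
\end{lem}

\begin{proof}
  A left eigenvector for $\la = \la(q(t))$ gives non-zero forms $L_k$,
  continuous in $t$, with $L_{k+1} \circ Df_t(q_k) = L_k$ and $L_{k+N} =
  \la^{-1}L_k$. Since $|\la|>\ka^N$, the sequence $\ka^k|L_k|$, $k \geq
  0$, tends to zero. Let $j$ be the last index at which it is maximal
  for $t=t_0$. The strict inequalities $\ka^k|L_{j+k}| < |L_j|$, $1 \leq
  k \leq N$, remain true near $t_0$. By periodicity they imply
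  $\ka^k|L_{m+k}| \leq |L_m|$ for all $k \geq 0$ and $m \equiv j$. Take
  $\ell_k = L_{m+k}/|L_m|$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
  Take $U$, $\theta$ and $a$ as in \S\ref{subsec:manifolds}, and $j$ as
  in Lemma \ref{lem:time}. For $m \equiv j \pmod N$, let $H_m$ be the
  set of $(t,\xi) \in U \times \C$ which define an orbit satisfying
  \begin{equation} \label{eq:Hm}
    |z_{m+k}(t,\xi) - q_{m+k}(t)| \leq \theta^{k+2}
    \quad \text{for all } k \geq 0 .
  \end{equation}
  Each $H_m$ is closed. A connection satisfies $z_k - q_k =
  O(\theta^k)$, so the union of the $H_m$ is the set of all connections
  over $U$.

  We show that $H_m$ is analytic. Let $(t_1,\xi_1) \in H_m$. By Lemmas
  \ref{lem:gap} and \ref{lem:time}, the inequalities \eqref{eq:Hm} hold
  at this point with an extra factor $\frac12$. Choose $m'>m$ so that
  $\eta = \theta^{m'-m+2}$ is less than $a$. The tail $w = (z_{m'+k} -
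  q_{m'+k})_{k \geq 0}$ has norm at most $\eta/2$ in $\mathcal{E}$, so
  $(t_1,z_{m'}) \in W_{m'}$. Let $\gamma$ be a reduced equation of
  $W_{m'}$ near this point and put
  \[
  h(t,\xi) = \gamma(t, z_{m'}(t,\xi)),
  \]
  a holomorphic function near $(t_1,\xi_1)$. It vanishes on $H_m$, since
  there the tail has norm at most $\eta<a$. Conversely, let $(t,\xi)$ be
  a zero of $h$ close to $(t_1,\xi_1)$. Its forward orbit from time $m'$
  is given by a solution of \eqref{eq:stable} which is close to $w$ in
  $\mathcal{E}$, hence has norm at most $\eta$. This is \eqref{eq:Hm}
  for $k \geq m'-m$. The finitely many remaining inequalities hold by
  continuity, as they are strict at $(t_1,\xi_1)$, and the whole
  sequence stays in $B$ by \eqref{eq:inside}. Thus $H_m = \{h=0\}$ near
  $(t_1,\xi_1)$.

  The tangent connections in $H_m$ form the closed analytic subset
  $H'_m$ given locally by $h = \partial h/\partial\xi = 0$. It does not
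  meet the zero section $U \times \{0\}$. In particular $H_m \neq U
  \times \C$, so $H_m$ is a hypersurface or is empty. If $H_m$ contains
  a point $(t_1,0)$, then $p(t_1) = q(t_1)$. This saddle has a unique
  continuation, so $p=q$ near $t_1$, and $H_m$, being smooth at
  $(t_1,0)$, coincides there with the zero section.

  Now let $\Sigma$ be an irreducible component of $H_m$ other than the
  zero section; we have just seen that it is disjoint from the latter.
  The complement of $\Sigma$ in $U \times \C$ is pseudoconvex. Hartogs'
  theorem (see \cite[\S 2.6]{hormander}) says that on a pseudoconvex
  domain, minus the logarithm of the distance to the boundary along a
  fixed complex direction is plurisubharmonic. Hence
  \[
  u(t) = -\log \inf\{|\xi| : (t,\xi) \in \Sigma\}
  \]
  is plurisubharmonic on $U$. It is not identically $-\infty$, and
  $\{u=-\infty\}$ is the complement of the projection of $\Sigma$. This
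  proves (1).

  Let $\mathcal{T}$ be the set in (2), so that $\mathcal{T} \cap U$ is
  the union of the projections of the $H'_m$. If some $H'_m$ contains a
  component of $H_m$, then $\mathcal{T}$ has full measure in $U$ by (1).
  Otherwise $\dim H'_m < \dim U$ for all $m$, and $\mathcal{T} \cap U$
  is thin. Two overlapping balls must fall under the same alternative,
  so (2) follows from the connectedness of $T$.
\end{proof}

\subsection{}

Theorem \ref{thm:ipers} does not extend to arbitrary families of
polynomial automorphisms. Consider the automorphisms of $\C^4$ given by
\[
G_t(x,u,x',u') = \bigl(x^2 + \tfrac{65}{32}x - \tfrac{1}{16}x',\
u^2 + tx - \tfrac{1}{16}u',\ x,\ u\bigr), \qquad t \in \C .
\]
For every $t$ the origin is a saddle with multipliers $2$, $1/32$ and
$\pm i/4$.

\begin{prop} \label{prop:example}
  There are a transverse homoclinic orbit of the origin for $G_0$ and a
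  non-empty open set $V \subset \C$ such that no analytic continuation
  of this orbit, as a homoclinic orbit, reaches a parameter in $V$.
\end{prop}

\begin{proof}
  The variables $(x,x')$ are transformed by a H\'enon map which does not
  depend on $t$. Every saddle of a complex H\'enon map has a transverse
  homoclinic orbit \cite[\S 9]{bls}; let $(x_k,x_{k-1})$ be one for the
  origin. Together with $u_k=0$ it gives a transverse homoclinic orbit
  of $G_0$. By transversality, the sequence $(x_k)$ is unchanged under
  continuation near $t=0$, hence under any analytic continuation. The
  other coordinates must then satisfy
  \[
  u_{k+1} = u_k^2 - \tfrac{1}{16}u_{k-1} + tx_k, \qquad
  u_k \to 0 \text{ as } k \to -\infty .
  \]
  For $t$ in a bounded set and $k_0$ sufficiently negative, the right
  side defines a contraction on the sequences $(u_k)_{k \leq k_0}$ which
  are bounded by $1/4$ and tend to zero. So there is a unique solution,
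  and each $u_k(t)$ is an entire function. They are not all constant,
  since the $x_k$ are not all zero.

  Let $A = \sup|x_k|$. If $L = \sup_k|u_k(t)|$ is finite then $L^2 \leq
  2L + A|t|$, so $L \leq 2 + (A|t|)^{1/2}$. By Liouville's theorem, a
  non-constant $u_k$ violates this bound on a non-empty open set $V$.
  For $t \in V$ the solution is unbounded, so it is not homoclinic.
\end{proof}

\section{The Kupka--Smale property for generic maps}

\subsection{}

Let $S_\ve = \{|c|<8R,\ |s|<\ve\}$. The first two parts of the following
statement contain Theorem \ref{thm:iks}.

\begin{thm} \label{thm:ks}
  For a H\'enon-like family normalised as in \S\ref{subsec:const}, the
  following hold.
  \begin{enumerate}
  \item For $(c,s)$ outside a thin subset of $S_\ve$, no connection
    between two saddles is tangent, and no cycle has a multiplier equal
    to $\pm1$.
  \item For $(c,s)$ outside a negligible subset of $S_\ve$, every cycle
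    is hyperbolic.
  \item For every $s$ with $|s|<1$ and all but countably many $c$ with
    $|c|<8R$, no homoclinic orbit of a saddle is tangent.
  \end{enumerate}
\end{thm}

\begin{proof}
  There are countably many spaces $X$, as $N$ and the component of $Z_N$
  vary, and every pair of cycles occurs in one of them. So it is enough
  to treat a single $X$. Its singular locus has thin image in $S$.

  Let $\Omega'$ be a component of $\Omega$ containing a pair of saddles
  over $S_\ve$. Since $X$ is normal, the smooth locus $T$ of $\Omega'$
  is connected. By Proposition \ref{prop:path} and Lemma
  \ref{lem:horseshoe}, there is a non-empty open subset of $T$ over
  which no connection is tangent. By Theorem \ref{thm:pers}(2), tangent
  connections therefore occur only over a thin subset of $T$, and the
  image of this subset in $S$ is thin.

  If $p$ has a multiplier of modulus one, then $p$ is dominated and that
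  multiplier is $\la(p)$. By Lemma \ref{lem:nonconst}, the subset
  $\{\la(p) = \pm1\}$ of the smooth locus of $X$ is thin and the subset
  $\{|\la(p)|=1\}$ is negligible. The same holds for their images in
  $S$, which proves (1) and (2).

  For (3), we replace $X$ by the normalisation $Y$ of an irreducible
  component of the slice of $X$ over $s$, a curve by Lemma
  \ref{lem:finite}, and take $q_k = p_{k+i}$ for some $i$. By the
  maximum principle applied to $\la(p)$, no component of $\{\rho(p)>1\}$
  is relatively compact in $Y$. So each one meets $\{|c|>4R\}$, and we
  conclude as before, thin subsets of a curve being countable.
\end{proof}

\begin{rem} \label{rem:real}
  Suppose that $f_{c,s}$ is real and that $(c,s)$ lies outside the thin
  set in (1). A non-hyperbolic real cycle would have $|\la|=1$, with
  $\la$ real because no other multiplier has the same modulus. This is
  excluded, so the real map is Kupka--Smale on $B \cap \R^n$. Thus
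  Theorem \ref{thm:iks} also holds for real families and generic real
  parameters.
\end{rem}

\subsection{}

\begin{proof}[Proof of Theorem \ref{thm:iaut}]
  It suffices to find a suitable neighbourhood of each point $(P,0)$,
  since countably many of these cover $\{b=0\}$. Let $s =
  (\sigma,\beta_2,\dots,\beta_n,A)$, with $A$ a polynomial of degree at
  most $d$, and consider the H\'enon-like family
  \[
  f_{c,s}(x,y_2,\dots,y_n) = \Bigl(P(x) + c + A(x) + \sum_{j=2}^n
  \beta_jy_j,\ \sigma x,\ \sigma y_2,\ \dots,\ \sigma y_{n-1}\Bigr).
  \]
  For $\sigma \neq 0$, the substitution $x = x_1$, $y_j =
  \sigma^{j-1}x_j$ conjugates $f_{c,s}$ to $F_{Q,b}$, where $Q = P+c+A$
  and $b_j = \sigma^{j-1}\beta_j$.

  We check that all bounded two-sided orbits lie in $B$ if $|c|<R$ and
  $s$ is small. Let $L$ be the supremum of $|x|$ along such an orbit.
  Then $|y_j| \leq |\sigma|^{j-1}L$, so $|P(x)+A(x)| \leq 2L+R$ along
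  the orbit. On the other hand, \eqref{eq:R} gives $|P(x)+A(x)| \geq
  |P(x)|/2 \geq 10|x|$ for $|x| \geq R/2$ when $A$ is small. If $L>R/2$
  we would get $10L \leq 2L+R$, which is absurd. So $L \leq R/2$, and
  then $|y| \leq 1$.

  The conclusions of Theorem \ref{thm:ks}(1) and (2) therefore apply to
  all periodic and heteroclinic orbits in $\C^n$. By Fubini's theorem,
  for almost every $(c,\sigma)$ the two exceptional sets meet the
  corresponding slice in a thin and a negligible set respectively. Fix
  such a pair, close to $(0,0)$ and with $\sigma \neq 0$. The map
  $(A,\beta) \mapsto (Q,b)$ is an affine isomorphism from this slice
  onto a neighbourhood of $(P,0)$. After discarding the hypersurface
  $b_n=0$ we obtain the complex statement. The real statement follows as
  in Remark \ref{rem:real}, because the real points of a thin set are
  negligible.
\end{proof}

\begin{rem}
  The hypothesis that the family contains the one-dimensional maps $s=0$
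  is needed for transversality only in Proposition \ref{prop:path}. The
  proofs of Theorem \ref{thm:pers} and Theorem \ref{thm:ks}(3) apply to
  any single holomorphic perturbation $e(c,x,y)$ which is sufficiently
  small near $\{|c| \leq 8R\} \times B$. We do not know whether, in such
  a one-parameter family, a tangency between two different saddle cycles
  can persist.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bls}
E.~Bedford, M.~Lyubich and J.~Smillie, \emph{Polynomial diffeomorphisms
  of $\C^2$. IV: The measure of maximal entropy and laminar currents},
Invent. Math. \textbf{112} (1993), 77--125.

\bibitem{bedford-pambuccian}
E.~Bedford and V.~Pambuccian, \emph{Dynamics of shift-like polynomial
  diffeomorphisms of $\C^N$}, Conform. Geom. Dyn. \textbf{2} (1998),
45--55.

\bibitem{bedford-smillie}
E.~Bedford and J.~Smillie, \emph{Polynomial diffeomorphisms of $\C^2$.
  VI: Connectivity of $J$}, Ann. of Math. \textbf{148} (1998), 695--735.

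\bibitem{benedicks-carleson}
M.~Benedicks and L.~Carleson, \emph{The dynamics of the H\'enon map},
Ann. of Math. \textbf{133} (1991), 73--169.

\bibitem{biebler}
S.~Biebler, \emph{Persistent homoclinic tangencies and infinitely many
  sinks for residual sets of automorphisms of low degree in $\C^3$},
arXiv:1611.02011.

\bibitem{buzzard}
G.~Buzzard, \emph{Kupka--Smale theorem for automorphisms of $\C^n$},
Duke Math. J. \textbf{93} (1998), 487--503.

\bibitem{bhi}
G.~Buzzard, S.~Hruska and Yu.~Ilyashenko, \emph{Kupka--Smale theorem for
  polynomial automorphisms of $\C^2$ and persistence of heteroclinic
  intersections}, Invent. Math. \textbf{161} (2005), 45--89.

\bibitem{crovisier-pujals}
S.~Crovisier and E.~Pujals, \emph{Strongly dissipative surface
  diffeomorphisms}, Comment. Math. Helv. \textbf{93} (2018), 377--400.

\bibitem{dujardin-lyubich}
R.~Dujardin and M.~Lyubich, \emph{Stability and bifurcations for
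  dissipative polynomial automorphisms of $\C^2$}, Invent. Math.
\textbf{200} (2015), 439--511.

\bibitem{fakhruddin}
N.~Fakhruddin, \emph{The algebraic dynamics of generic endomorphisms of
  $\mathbb{P}^n$}, Algebra Number Theory \textbf{8} (2014), 587--608.

\bibitem{hormander}
L.~H\"ormander, \emph{An introduction to complex analysis in several
  variables}, 3rd ed., North-Holland, 1990.

\bibitem{irwin}
M.~C.~Irwin, \emph{On the stable manifold theorem}, Bull. London Math.
Soc. \textbf{2} (1970), 196--198.

\bibitem{kupka}
I.~Kupka, \emph{Contribution \`a la th\'eorie des champs
  g\'en\'eriques}, Contributions to Differential Equations \textbf{2}
(1963), 457--484.

\bibitem{palis-viana}
J.~Palis and M.~Viana, \emph{High dimension diffeomorphisms displaying
  infinitely many periodic attractors}, Ann. of Math. \textbf{140}
(1994), 207--250.

\bibitem{smale}
S.~Smale, \emph{Stable manifolds for differential equations and
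  diffeomorphisms}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963),
97--116.

\bibitem{viana}
M.~Viana, \emph{Strange attractors in higher dimensions}, Bol. Soc.
Brasil. Mat. \textbf{24} (1993), 13--62.

\bibitem{wang-young}
Q.~Wang and L.-S.~Young, \emph{Toward a theory of rank one attractors},
Ann. of Math. \textbf{167} (2008), 349--480.

\end{thebibliography}

\end{document}
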